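\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\IDS}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of ground-state Bose--Einstein condensation\\
among soft Poisson obstacles in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the grand-canonical ideal Bose gas on the line in a Poisson random potential whose single-site potential is nonnegative, bounded, and compactly supported. We give a short and elementary proof that, in probability and in the $r$th mean, the ground state carries all the density in excess of the critical one, and that no other eigenstate is macroscopically occupied. One argument covers every fixed strength of the potential and every sequence of strengths tending to infinity. It yields Pechmann's condensation theorems, with a corrected condensate density in the case of diverging strength, and removes his large-strength hypothesis. The main step is to insert a short empty interval at a maximum of the ground state, which opens a spectral gap.
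\end{abstract}

\section{Introduction}

An ideal Bose gas exhibits \emph{generalized Bose--Einstein condensation} (g-BEC) when a positive fraction of its particles have energies arbitrarily close to the bottom of the spectrum. Whether this happens can be read off from the limiting density of states. It is a finer question whether an individual eigenstate is \emph{macroscopically occupied}, that is, holds a positive fraction of the particles. The condensation is of \emph{type I} when there are such eigenstates but only finitely many. The type depends on the spacing of the lowest eigenvalues in a finite box.

In a repulsive Poisson random potential, low energies are so rare that g-BEC occurs even in one dimension \cite{LPZ04}. The \emph{Kac--Luttinger conjecture} \cite{KL73,KL74} predicts that the condensate sits in the ground state. For impenetrable point obstacles on the line, this was proved by Lenoble and Zagrebnov \cite{LZ07} and by Kerner, Pechmann, and Spitzer \cite{KPS20}. The latter work also reduces type-I condensation to a gap condition. Point obstacles of finite strength are treated in \cite{KPS19}; see \cite{GMS83,KV11} for limit laws of low eigenvalues in related one-dimensional models. Sznitman \cite{Szn23} proved the conjecture for hard balls in dimensions $d\ge2$, and \cite{BKPS26} contains recent results on the interacting gas in that model.

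The work closest to ours is that of Pechmann \cite{Pec20} on \emph{soft obstacles} in one dimension. Its main results, Corollaries 5.6--5.8 there, concern supercritical densities and are as follows. At any fixed strength, the ground state is macroscopically occupied and the $j$th eigenstate is not, with probability close to one if $j$ is large. One may take $j=2$ if the potential is strong enough. If the strength tends to infinity, then condensation into the ground state alone occurs in probability. The proof determines how much the longest interval between Poisson points exceeds its competitors, and transfers this to the eigenvalues by Dirichlet--Neumann bracketing. At fixed strength the bracketing error is comparable to the gap itself, which causes the restrictions. We know of no other proof for this model.

Here we derive these results from one statement, Theorem~\ref{thm:main}, which gives condensation into the ground state alone at every strength. The value of the condensate density in \cite[Corollary 5.8]{Pec20} has to be corrected, see Remark~\ref{rem:correction}. Our proof never compares different intervals. We cut the potential at a maximum of the ground state and insert an empty interval of length $t$. If $E_1$ was the ground-state energy, then the first eigenvalue drops by at least $E_1^2t^2/8$, and the second stays at or above $E_1$. A small gap therefore confines one exponentially distributed spacing to a set of small measure, and a union bound finishes the gap estimate. A deterministic inequality then gives the occupation numbers. We do not need the difference between the longest spacings, Neumann eigenvalue estimates, the theory of g-BEC, or the criterion of \cite{KPS20}. The Lifshitz-type bound we use is proved in a few lines.

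Several ideas have precedents. Averaging over the distance between neighboring Poisson points is used in the localization proofs \cite{Sto95,BS01}. Sznitman \cite{Szn23} obtains his gap estimate by lowering eigenvalues through an expansion of the Poisson cloud, in his case by homotheties. The drop of the first eigenvalue is an instance of weak-coupling binding in one dimension \cite{Sim76}, and we compute it with Jacobi's ground-state representation. The auxiliary function in Lemma~\ref{lem:max} is of Sonin's type \cite[Section 7.31]{Sze75}. Estimates like those in Section~\ref{sec:energy} are well known, see \cite{PF92} and \cite[Section 3.3]{Szn98}.

Section~\ref{sec:model} describes the model. Section~\ref{sec:eigen} contains two deterministic lemmata about maxima of eigenfunctions. In Section~\ref{sec:energy} we bound the number of low eigenvalues and locate the ground-state energy. The gap estimate and the condensation results are proved in Section~\ref{sec:main}.

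\section{Preliminaries and model}\label{sec:model}

Let $\omega$ be a Poisson point process on $\mathbb R$ with rate $\nu>0$. We call its points \emph{atoms}. Let $u\ge0$ be a bounded measurable function that vanishes outside $[-D,D]$ and satisfies $\int u>0$, and put
\[
V(x):=\sum_{y\in\omega}u(x-y).
\]
We fix a density $\rho>0$, an inverse temperature $\beta>0$, and a nonrandom sequence of \emph{strengths} $(S_N)_{N\in\mathbb N}$ with
\[
S_*:=\inf_N S_N>0 .
\]
The two cases in \cite{Pec20} are $S_N\equiv1$ and $S_N\nearrow\infty$. Let $L:=N/\rho$ and $\Lambda:=(-L/2,L/2)$, and let $0<E_1<E_2<\dots$ be the Dirichlet eigenvalues of $-\mathrm d^2/\mathrm dx^2+S_NV$ on $\Lambda$. The dependence on $N$ and $\omega$ is mostly suppressed. The \emph{occupation numbers} are
\[
n_j:=\B(E_j-\mu),\qquad \B(E):=(\e^{\beta E}-1)^{-1},
\]
where the chemical potential $\mu<E_1$ is fixed by $\sum_j n_j=N$. Thus $n_1\ge n_2\ge\dots$. For $E>0$ we have
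\begin{equation}\label{eq:B}
\B(E)\le\frac1{\beta E},\qquad 0<-\B'(E)=\frac{\beta}{4\sinh^2(\beta E/2)}\le\frac1{\beta E^2}.
\end{equation}

Put $x_0:=-L/2$, and let $x_1<x_2<\dots$ be the atoms to the right of $x_0$. The \emph{spacings} $l_i:=x_{i+1}-x_i$, $i\ge0$, have density $\nu\e^{-\nu l}$ on $(0,\infty)$. They are independent of each other and of the atoms to the left of $x_0$.

From spectral theory we use the min-max principle and Sturm's oscillation theorem \cite[Section 13]{Wei87}. The latter says that the zeros of the $j$th Dirichlet eigenfunction divide the underlying interval into exactly $j$ \emph{nodal intervals}.

For a bounded open interval $I$ and $S,E>0$, let $K_S(I,E)$ be the number of Dirichlet eigenvalues of $-\mathrm d^2/\mathrm dx^2+SV$ on $I$ that are at most $E$. This number is nonincreasing in $S$, and
\begin{equation}\label{eq:weyl}
K_S(I,E)\le|I|\sqrt E/\pi .
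\end{equation}
Cutting $I$ into $n$ intervals $I_1,\dots,I_n$ restricts the form domain to a subspace of codimension $n-1$, so
\begin{equation}\label{eq:cut}
0\le K_S(I,E)-\sum_{i=1}^nK_S(I_i,E)\le n .
\end{equation}
In particular, $l\mapsto\E K_S((0,l),E)$ is superadditive, and the \emph{limiting integrated density of states}
$\IDS_{\infty,S}(E):=\lim_{l\to\infty}l^{-1}\E K_S((0,l),E)$
exists. Cutting $(0,nl)$ into $n$ equal parts and letting $n\to\infty$ in \eqref{eq:cut} gives
\begin{equation}\label{eq:ids}
0\le l\,\IDS_{\infty,S}(E)-\E K_S((0,l),E)\le1\qquad\text{for all } l>0.
\end{equation}
We write $\IDS_N(E):=L^{-1}K_{S_N}(\Lambda,E)$. The usual law of large numbers holds uniformly in the strength.

\begin{lemma}\label{lem:lln}
For every $E>0$ we have $\lim_{N\to\infty}\E\,|\IDS_N(E)-\IDS_{\infty,S_N}(E)|=0$.
\end{lemma}

\begin{proof}
Cut $\Lambda$ into $n:=\lceil\sqrt L\,\rceil$ intervals $I_i$ of length $l:=L/n$. Once $l>2D$, the variables $K_{S_N}(I_i,E)$ of nonadjacent intervals are independent. By \eqref{eq:weyl}, the variance of $\sum_iK_{S_N}(I_i,E)$ is then at most $3nl^2E/\pi^2$. By \eqref{eq:cut} and \eqref{eq:ids}, the expectation in the statement is at most $n/L+\pi^{-1}\sqrt{3E/n}$.
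\end{proof}

The \emph{critical density} at strength $S$ is
\begin{equation}\label{eq:rhoc}
\rho_c(S):=\int\B\ud\IDS_{\infty,S}=\int_0^\infty|\B'(E)|\,\IDS_{\infty,S}(E)\ud E .
\end{equation}
It is nonincreasing in $S$, and it is finite by Proposition~\ref{prop:count} below. Lemma~\ref{lem:lln} with a constant strength shows that $\mathrm d\IDS_{\infty,S}$ is the limiting density of states used in \cite{Pec20}, so the critical densities agree as well.

\section{Properties of the eigenfunctions}\label{sec:eigen}

We first show that an eigenfunction of low energy has its maxima far from all atoms. Set
\[
m:=S_*\int u(x)\ud x,\qquad C_0:=D+3\pi/m .
\]

\begin{lemma}\label{lem:max}
Let $S\ge S_*$ and $k>0$. Let $\psi$ be a positive solution of $-\psi''+SV\psi=k^2\psi$ on a bounded open interval $I$ that vanishes at both endpoints, and let $z$ be a point where $\psi$ attains its maximum. Then
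\[
\operatorname{dist}(z,\partial I)\ge\frac{\pi}{2k}\qquad\text{and}\qquad\operatorname{dist}(z,\omega)\ge\frac{\pi}{2k}-C_0 .
\]
\end{lemma}

\begin{proof}
Normalize $\psi(z)=1$. The function $Q:=\psi'^2+k^2\psi^2$ satisfies $Q'=2SV\psi\psi'$ almost everywhere, so it does not decrease in the direction in which $\psi$ increases. From any point of $I$, moving in this direction leads to a zero of $\psi'$, where $Q\le k^2$. Hence $\psi'^2\le k^2(1-\psi^2)$ on $I$. This gives $|\psi'|\le k$, and $|(\arccos\psi)'|\le k$ wherever $\psi<1$. Since $\arccos$ is concave on $[0,1]$, we obtain
\begin{equation}\label{eq:cos}
k|x-z|\ge\arccos\psi(x)\ge\frac\pi2\big(1-\psi(x)\big)\qquad\text{for all }x\in\overline I .
\end{equation}
Taking $x\in\partial I$ proves the first claim.

The second claim is trivial if $Dk\ge2$, so let $Dk<2$. Let $y$ be an atom and $J:=[y-D,y+D]$. It suffices to find $x\in J$ with $|x-z|\ge\pi/(2k)-3\pi/m$. If $J\not\subset I$, then any $x\in J\setminus I$ will do. Otherwise, let $x$ minimize $\psi$ on $J$. Then
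\[
m\,\psi(x)\le\int_JSV\psi=\int_J(\psi''+k^2\psi)\le2k+2Dk^2\le6k,
\]
and \eqref{eq:cos} gives the required bound.
\end{proof}

The next lemma is the main step. It involves no randomness and no assumption on the size of the potential.

\begin{lemma}\label{lem:insert}
Let $W\ge0$ be bounded and measurable on $(a,b)$. Let $E$ be the lowest Dirichlet eigenvalue of $-\mathrm d^2/\mathrm dx^2+W$, and let $z$ be a point where the positive ground state $\psi$ attains its maximum. Suppose that $t>0$ satisfies
\[
Et^2\le1\qquad\text{and}\qquad z+t+\frac4{Et}\le b .
\]
Define $W_t(x)$ as $W(x)$ for $x<z$, as $0$ for $x\in P:=[z,z+t]$, and as $W(x-t)$ for $x>z+t$. Then the two lowest Dirichlet eigenvalues of $-\mathrm d^2/\mathrm dx^2+W_t$ on the same interval $(a,b)$ satisfy
\[
E_1(t)\le E-\frac{E^2t^2}{8}\qquad\text{and}\qquad E_2(t)\ge E .
\]
\end{lemma}

\begin{proof}
Normalize $\psi(z)=1$. Define $\phi(x)$ as $\psi(x)$ for $x<z$, as $1$ on $P$, and as $\psi(x-t)$ for $x>z+t$. Then $\phi(a)=0$ and $0<\phi\le1$ on $(a,b]$. Because $\psi'(z)=0$, the derivative $\phi'$ is Lipschitz continuous, and
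\[
-\phi''+(W_t-E)\phi=-E\,\mathbf 1_P .
\]
For real $g\in H_0^1(a,b)$, put $q[g]:=\int_a^b\big(g'^2+(W_t-E)g^2\big)$. Let $f$ be Lipschitz continuous with $f(b)=0$. Writing $((f\phi)')^2=\phi^2f'^2+\phi'\,(f^2\phi)'$ and integrating by parts, we find
\begin{equation}\label{eq:gsr}
q[f\phi]=\int_a^b\phi^2f'^2-E\int_Pf^2 .
\end{equation}
Both claims follow from this identity.

For the first, take $R:=4/(Et)$ and $f(x):=\max\{0,1-\operatorname{dist}(x,P)/R\}$. Then $f(b)=0$ and $t\le R/4$ by assumption. Since $\phi\le1$,
\[
q[f\phi]\le\frac2R-Et=-\frac{Et}2,\qquad\|f\phi\|_2^2\le t+\frac{2R}3\le R .
\]
Therefore $E_1(t)-E\le-Et/(2R)=-E^2t^2/8$.

For the second, take $f=g/\phi$ with $g\in C_c^\infty(a,b)$. This gives $q[g]\ge\int_P(g'^2-Eg^2)$, which extends to all $g\in H_0^1(a,b)$ by density. If $g(z)=0$, then $\int_Pg^2\le t^2\int_Pg'^2$ by the Cauchy--Schwarz inequality, and so $q[g]\ge0$. Thus $q$ is nonnegative on a subspace of codimension one, and $E_2(t)\ge E$.
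\end{proof}

\section{Energy bounds}\label{sec:energy}

Let $C_1:=\e^{2\nu(C_0+1)}$. Define $G(E):=C_1\e^{-\nu\pi/\sqrt E}$ for $0<E\le1$ and $G(E):=\sqrt E/\pi$ for $E>1$, so that
\begin{equation}\label{eq:G}
\int_0^\infty E^{-p}\,G(E)\ud E<\infty\qquad\text{for all }p\ge2 .
\end{equation}

\begin{prop}\label{prop:count}
For all $S\ge S_*$, all $E>0$, and all bounded open intervals $I$, we have $\E K_S(I,E)\le|I|\,G(E)$. In particular, $\E\IDS_N\le G$ and $\IDS_{\infty,S}\le G$.
\end{prop}

\begin{proof}
By \eqref{eq:weyl} we may assume $E\le1$. Put $j:=K_S(I,E)$ and $r:=\pi/(2\sqrt E)-C_0-1$. If $j\ge1$, apply Lemma~\ref{lem:max} to the modulus of the $j$th eigenfunction on each of its $j$ nodal intervals. As $\pi/(2\sqrt E)>1$, each of them contains an interval of length two whose points have distance at least $r$ from $\omega$. Hence
\[
2j\le\big|\{x\in I:\operatorname{dist}(x,\omega)\ge r\}\big| .
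\]
The expectation of the right-hand side is at most $|I|\e^{-2\nu r}=|I|\,G(E)$.
\end{proof}

For $A>0$ we introduce the event
\[
\Omega_{N,A}:=\Big\{\,\big|\pi E_1^{-1/2}-\nu^{-1}\ln L\big|\le A\Big\}.
\]

\begin{prop}\label{prop:E1}
We have $\lim_{A\to\infty}\liminf_{N\to\infty}\P(\Omega_{N,A})=1$. In particular, $E_1\to0$ in probability.
\end{prop}

\begin{proof}
Proposition~\ref{prop:count} and Markov's inequality give, for large $N$,
\[
\P\big(\pi E_1^{-1/2}>\nu^{-1}\ln L+A\big)\le C_1\e^{-\nu A}.
\]
For the other direction, let $n:=\lfloor\nu L/2\rfloor$. By the law of large numbers, $x_n<L/2$ with probability tending to one. In that case $\pi E_1^{-1/2}\ge\max_{i<n}l_i-2D$, because $V$ vanishes on each interval $(x_i+D,x_{i+1}-D)$. Finally, as $N\to\infty$,
\[
\P\Big(\max_{i<n}l_i-2D<\nu^{-1}\ln L-A\Big)=\Big(1-\frac{\e^{\nu(A-2D)}}L\Big)^n\longrightarrow\exp\Big(-\frac\nu2\e^{\nu(A-2D)}\Big).
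\]
Both bounds tend to zero as $A\to\infty$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a deterministic inequality that expresses the occupation numbers in terms of the spectrum when there is a gap. Write $s_+:=\max\{s,0\}$ and
\[
X:=\frac1L\sum_{j\ge1}\B(E_j),\qquad Z_p:=\frac1L\sum_{j\ge1}E_j^{-p}\quad(p=2,3).
\]

\begin{lemma}\label{lem:occ}
If $\sigma>0$ and $E_2-E_1\ge\sigma E_1^2$, then
\[
\max\Big\{\Big|\frac{n_1}L-(\rho-X)_+\Big|,\ \frac{n_2}L\Big\}\le\delta:=\frac{E_1}\beta\Big(2Z_2+\frac4\sigma Z_3\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:B}, we have $n_2/L\le1/(\beta\sigma LE_1^2)\le\delta$ and $\B(E_1)/L\le1/(\beta LE_1)\le\delta$. If $\mu\le0$, then $\rho\le X$ and $n_1\le\B(E_1)$, and we are done.

If $0<\mu<E_1$, then $\rho>X$ and
\begin{equation}\label{eq:n1}
\frac{n_1}L-(\rho-X)=\frac{\B(E_1)}L-\frac1L\sum_{j\ge2}\big(n_j-\B(E_j)\big).
\end{equation}
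Let $j\ge2$. If $E_j\ge2E_1$, then $E_j-E_1\ge E_j/2$. Otherwise, $E_j-E_1\ge\sigma E_1^2\ge\sigma E_j^2/4$. In both cases \eqref{eq:B} gives
\[
0\le n_j-\B(E_j)\le\int_{E_j-E_1}^{E_j}\frac{\mathrm dE}{\beta E^2}=\frac{E_1}{\beta E_j(E_j-E_1)}\le\frac{E_1}\beta\Big(\frac2{E_j^2}+\frac4{\sigma E_j^3}\Big).
\]
So the right-hand side of \eqref{eq:n1} is a difference of two numbers in $[0,\delta]$.
\end{proof}

\begin{theorem}[Spectral gap]\label{thm:gap}
We have
\[
\lim_{\sigma\searrow0}\ \limsup_{N\to\infty}\ \P\big(E_2-E_1<\sigma E_1^2\big)=0 .
\]
\end{theorem}

\begin{proof}
Fix $A>0$ and $0<\sigma<1/8$, and put $\tau:=\sqrt{8\sigma}<1$. On $\Omega_{N,A}$, the energy $E_1$ is of order $(\ln L)^{-2}$. We may therefore take $N$ so large that, on this event,
\begin{equation}\label{eq:large}
E_1\le1,\qquad\frac{\pi}{2\sqrt{E_1}}-C_0>D,\qquad1+\frac4{\tau E_1}\le\frac L2 .
\end{equation}
By Lemma~\ref{lem:max}, every point where the positive ground state attains its maximum then has distance more than $D$ from all atoms.

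Let $F:=\Omega_{N,A}\cap\{E_2-E_1<\sigma E_1^2\}$. For $i\ge0$, let $F_i$ be the event that $F$ occurs and the ground state attains its maximum at some $z\in(x_i,x_{i+1})$ with $z\le0$. Condition on the atoms to the left of $x_0$ and on all spacings other than $l_i$. Let $T$ be the set of values of $l_i$ for which $F_i$ occurs. The point $x_i$ is fixed by the conditioning, and $T$ is empty unless $x_i<0$. By Lemma~\ref{lem:max},
\[
T\subset[h,\infty),\qquad h:=\nu^{-1}\ln L-A-2C_0 .
\]
We claim that
\begin{equation}\label{eq:sparse}
l\in T\ \text{ and }\ \tau\le t\le1\quad\Longrightarrow\quad l+t\notin T .
\end{equation}
Consider the configuration with $l_i=l$, its ground-state energy $E_1$, and its maximum point $z$. Replacing $l$ by $l+t$ shifts the atoms to the right of $z$ by $t$ and leaves the others in place. As no atom is within distance $D$ of $z$, this turns $W=S_NV$ into the potential $W_t$ of Lemma~\ref{lem:insert}. That lemma applies by \eqref{eq:large} and $z\le0$, and gives
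\[
E_2(t)-E_1(t)\ge\frac{\tau^2E_1^2}8\ge\sigma E_1(t)^2 .
\]
So the new configuration is not in $F$, which proves \eqref{eq:sparse}.

By \eqref{eq:sparse}, the intersection of $T$ with any interval of length one has diameter at most $\tau$. Hence
\[
\int_T\nu\e^{-\nu l}\ud l\le\sum_{n\ge0}\tau\nu\e^{-\nu(h+n)}=\frac{C_A\tau}L,\qquad C_A:=\frac{\nu\,\e^{\nu(A+2C_0)}}{1-\e^{-\nu}} .
\]
It follows that
\[
\sum_{i\ge0}\P(F_i)\le\frac{C_A\tau}L\sum_{i\ge0}\P(x_i<0)=\frac{C_A\tau}L\Big(1+\frac{\nu L}2\Big).
\]
This bounds the probability that $F$ occurs with a maximum point $z\le0$. The reflection $x\mapsto-x$ replaces $u$ by $u(-\,\cdot)$ and changes none of the constants, so the same bound holds for $z\ge0$. Therefore
\[
\limsup_{N\to\infty}\P\big(E_2-E_1<\sigma E_1^2\big)\le\nu C_A\sqrt{8\sigma}+1-\liminf_{N\to\infty}\P(\Omega_{N,A}).
\]
Now let $\sigma\searrow0$, then $A\to\infty$, and use Proposition~\ref{prop:E1}.
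\end{proof}

\begin{theorem}[Condensation into the ground state]\label{thm:main}
For all $\rho,\beta>0$ and every sequence of strengths with $\inf_NS_N>0$,
\[
\frac{n_1}N-\frac{(\rho-\rho_c(S_N))_+}\rho\longrightarrow0\qquad\text{and}\qquad\max_{j\ge2}\frac{n_j}N=\frac{n_2}N\longrightarrow0
\]
as $N\to\infty$, in probability and in the $r$th mean for every $r\ge1$.
\end{theorem}

\begin{proof}
We have $X=\int_0^\infty|\B'(E)|\,\IDS_N(E)\ud E$. By \eqref{eq:rhoc} and \eqref{eq:B},
\[
\E\,|X-\rho_c(S_N)|\le\int_0^\infty\frac{\E\,|\IDS_N(E)-\IDS_{\infty,S_N}(E)|}{\beta E^2}\ud E .
\]
The integrand tends to zero by Lemma~\ref{lem:lln}, and it is at most $2G(E)/(\beta E^2)$ by Proposition~\ref{prop:count}. By \eqref{eq:G} and dominated convergence, $X-\rho_c(S_N)\to0$ in probability. Similarly,
\[
\E Z_p=p\int_0^\infty E^{-p-1}\,\E\IDS_N(E)\ud E\le p\int_0^\infty E^{-p-1}G(E)\ud E<\infty
\]
uniformly in $N$. Since $E_1\to0$ in probability, the variable $\delta$ of Lemma~\ref{lem:occ} tends to zero in probability for each fixed $\sigma$. That lemma now gives, for all $\eta,\sigma>0$,
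\[
\limsup_{N\to\infty}\P\Big(\Big|\frac{n_1}L-(\rho-\rho_c(S_N))_+\Big|+\frac{n_2}L>\eta\Big)\le\limsup_{N\to\infty}\P\big(E_2-E_1<\sigma E_1^2\big).
\]
By Theorem~\ref{thm:gap}, the left-hand side is zero. Dividing by $\rho=N/L$ gives convergence in probability. Both variables in the statement are bounded by one in modulus, so they also converge in the $r$th mean.
\end{proof}

We finally specialize to the two cases of \cite{Pec20}.

\begin{cor}[Fixed strength]\label{cor:fixed}
Let $S_N\equiv S>0$ and $\rho>\rho_c(S)$. Then for every $\eta>0$,
\[
\lim_{N\to\infty}\P\Big(\Big|\frac{n_1}N-\frac{\rho-\rho_c(S)}\rho\Big|<\eta,\ \frac{n_2}N<\eta\Big)=1 .
\]
\end{cor}

This is a special case of Theorem~\ref{thm:main}. It implies \cite[Corollary 5.6]{Pec20} with $j=2$ for every $\varepsilon$, and \cite[Corollary 5.7]{Pec20} without its hypothesis on the size of $u$.

\begin{cor}[Strength tending to infinity]\label{cor:infty}
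Let $S_N\nearrow\infty$, and put $\rho_c(\infty):=\lim_{S\to\infty}\rho_c(S)$. Suppose that $\rho>\rho_c(\infty)$, which holds in particular if $\rho>\rho_c(S_1)$. Then
\[
\frac{n_1}N\longrightarrow\frac{\rho-\rho_c(\infty)}\rho\ \ge\ \frac{\rho-\rho_c(S_1)}\rho\qquad\text{and}\qquad\frac{n_2}N\longrightarrow0
\]
in probability and in the $r$th mean for every $r\ge1$.
\end{cor}

\begin{proof}
Since $\rho_c$ is nonincreasing, $\rho_c(S_N)$ decreases to $\rho_c(\infty)$. Apply Theorem~\ref{thm:main}.
\end{proof}

In both corollaries, $n_1/N$ converges almost surely to a positive number along a subsequence. Hence $\P(\limsup_Nn_1/N>0)=1$, which is \cite[Corollary 5.9]{Pec20}.

\begin{remark}\label{rem:correction}
In \cite[Corollary 5.8]{Pec20}, the limit of $n_1/N$ for $S_N\nearrow\infty$ and $\rho>\rho_c(S_1)$ is stated as $(\rho-\rho_c(S_1))/\rho$. In general this is only a lower bound, because the limit does not depend on the first term $S_1$, while $\rho_c(S_1)\to\infty$ as $S_1\searrow0$.

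To check the last assertion, note that the eigenvalues on $(0,l)$ tend to $(j\pi/l)^2$ as $S\searrow0$. By \eqref{eq:ids} and Fatou's lemma, $\liminf_{S\searrow0}\IDS_{\infty,S}(E)\ge\sqrt E/\pi-1/l$ for every $l$. As $\int_0^1|\B'(E)|\sqrt E\ud E=\infty$, Fatou's lemma applied to \eqref{eq:rhoc} proves the assertion.

The discrepancy comes from the last display in the proof of \cite[Lemma 5.1]{Pec20}. There, the equation for the chemical potential at strength $S_N$ is used with the density of states at strength $S_1$. The conclusion that only the ground state is macroscopically occupied remains true, by Corollary~\ref{cor:infty}.
\end{remark}

\begin{remark}
The proof also covers the point obstacles $u=\gamma\delta_0$, $0<\gamma<\infty$, mentioned in \cite{Pec20}. Here $\delta_0$ is the Dirac measure, and we take $D=0$ and $m=S_*\gamma$. In Lemma~\ref{lem:max}, the function $Q$ is constant between atoms, and $\psi'$ jumps upwards by $S\gamma\psi(y)$ at an atom $y\in I$. So $Q$ still does not decrease in the direction in which $\psi$ increases, and \eqref{eq:cos} holds. The integral over $J$ is replaced by $m\psi(y)\le\psi'(y+)-\psi'(y-)\le2k$. In Lemma~\ref{lem:insert}, the upward jumps prevent $z$ from being an atom. Hence $\psi'(z)=0$, the equation for $\phi$ holds in the weak sense, and \eqref{eq:gsr} follows as before. All other steps are unchanged.
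\end{remark}

\end{document}
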